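\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newenvironment{wrapper}
{\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]}
{\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\Delta^{\star}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Repair}{\mathrm{Repair}}
\newcommand{\Trial}{\mathrm{Trial}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

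\title{Deterministic Dynamic Spanning Trees\\ of Near-Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spanning tree of nearly minimum degree can be maintained under edge insertions and deletions polynomially faster than it can be recomputed. For all constants $\eps,\delta>0$, our deterministic algorithm maintains a spanning forest of maximum degree $(1+\eps)\opt+O(1/\delta)$ in $O(m^{1/2+\delta})$ amortized update time, where $\opt$ is the optimum for the current graph. With an additive term of $O(\log n)$, the update time is $\Ot(\sqrt m)$. To our knowledge, even for degree $O(\opt)$, the best previous solution was to recompute the forest in $\Ot(m)$ time after every update.

Our main tool is a \emph{local repair} procedure. Given a forest of degree $b$ that is missing $\tau$ edges, it restores the forest while placing weights on only $\Ot(\tau/b)$ vertices, provided that it may raise the degree bound by a factor of $1+\eps$ and an additive constant. We obtain it by combining this gap between the two degree bounds with a queueing version of the multiplicative weights method.
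\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{degree} of a forest is the maximum degree of its vertices. In the \emph{minimum degree spanning tree} (MDST) problem, we are given an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, and we want a spanning tree (a spanning forest, if $G$ is disconnected) of the smallest possible degree $\opt$.

The problem contains Hamiltonian path as the case $\opt=2$. It also contains the problem of assigning clients to adjacent servers so as to minimize the maximum load. F\"urer and Raghavachari \cite{FR94} showed how to find a tree of degree $\opt+1$ in $\Ot(mn)$ time. Low-degree trees have since become central to degree-bounded network design \cite{Goe06,SL15} and to connectivity oracles under vertex failures \cite{DP20}. Our subject is how to maintain such a tree when the graph changes.

\paragraph{Fast Static Algorithms.}
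Duan, He and Zhang \cite{DHZ20} obtained degree $(1+\eps)\opt+O(\eps^{-2}\log n)$ in near-linear time. Chekuri, Quanrud and Torres \cite{CQT21} approximately solved the fractional problem in near-linear time. Bhattacharya, Farokhnejad and Wang \cite{BFW26} improved the time for degree $\opt+1$ to $\Ot(mn^{3/4})$. Very recently, Bhattacharya, Farokhnejad, Saranurak and Wang \cite{BFSW26} achieved degree $\lceil(1+\eps)\opt\rceil+1$ in near-linear time. Theirs is the first near-linear-time construction with a constant approximation ratio.

\paragraph{Success in Dynamic Spanning Forests.}
In the \emph{fully dynamic} setting, edges are inserted and deleted one at a time, and the solution must be adjusted after each change. Without degree constraints, spanning forests are well understood in this setting. Frederickson \cite{Fre85} maintained a minimum-weight spanning forest in $O(\sqrt m)$ update time, and Holm, de Lichtenberg and Thorup \cite{HLT01} did so in polylogarithmic amortized time. Dynamic algorithms are also known for harder objectives, such as low-stretch trees \cite{FG19} and Steiner trees \cite{GHMY26}. For the assignment of clients to servers, the number of reassignments needed under client arrivals has been studied in \cite{GKS14,BHR19}.

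\paragraph{The Degree Objective.}
None of these algorithms controls the degree of a spanning tree. As far as we know, it has been open whether a spanning tree of degree $O(\opt)$, or even $\opt\cdot\mathrm{polylog}(n)$, can be maintained in $O(m^{1-c})$ update time for some constant $c>0$. We answer this question, and we nearly match the degree guarantee of the best near-linear-time static algorithm.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$ and let $L\ge1$ be an integer. There is a \emph{deterministic} fully dynamic algorithm that explicitly maintains a spanning forest of degree at most
\[
(1+\eps)\opt+20(L+1)
\]
in $\Ot(m^{1/2+1/L})$ amortized update time, where $\opt$ is the optimum for the current graph. If the graph always has maximum degree at most $d$, then the same guarantee can be achieved with $\Ot(d\cdot m^{1/L})$ amortized update time and $\Ot(m^{1/L})$ amortized changes to the forest.\footnote{Throughout, $\Ot(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$.}
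\end{theorem}

A constant $L$ gives degree $(1+\eps)\opt+O(1)$. Taking $L=\lceil\log_2 m\rceil$ gives degree $(1+\eps)\opt+O(\log n)$ in $\Ot(\min\{\sqrt m,d\})$ update time. If $\opt$ stays polylogarithmic, then a suitable $\eps$ makes the error purely additive.

We do not prove that the exponent $1/2$ is optimal. However, lowering it would give truly sublinear update time for near-maximum bipartite matching in dense graphs (Proposition~\ref{prop:matching}). That is a well-known open problem \cite{GP13,Liu24,BG24}.

\subsection*{Techniques}

\paragraph{Where Standard Techniques Fail.}
Many dynamic $(1+\eps)$-approximation algorithms are lazy: they keep an old solution until enough of it has been destroyed \cite{GP13}. A spanning tree has to be reconnected after every deletion. Reconnecting it with an arbitrary edge can raise the degree of the same vertex again and again. It may even happen that every replacement edge has an endpoint of high degree, so that edges elsewhere in the tree must be exchanged. Insertions cause a separate problem. A few of them can lower $\opt$ by a large factor, after which the old tree may be overloaded at many vertices.

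\paragraph{Locality from a Degree Gap.}
Suppose that a forest $F$ of degree $b$ is missing $\tau$ edges. We aim for a slightly larger degree $B$, and we give every vertex a queue. In each step we take a minimum spanning forest $T$, where a vertex is expensive if its queue is long. The queue of $v$ then receives $\deg_T(v)$ units and drains $B$ units.

If $Y$ is the set of nonempty queues, then $T$ keeps all edges of $F$ that avoid $Y$. It follows that $Y$ receives at most $\tau+(b+1)|Y|$ units, whereas it drains $B|Y|$ units. Hence the average size of $Y$ is at most $\tau/(B-b-1)$, however large the graph is. This lets us find a fractional repair after examining few vertices. We then round it with a static algorithm.

\paragraph{Ingredients from Earlier Work.}
Chekuri, Quanrud and Torres \cite{CQT21} solve the fractional problem by multiplicative weights on top of a dynamic minimum spanning tree. Our procedure is a local variant of this scheme, whose weights come from queues as in max-weight scheduling \cite{TE92}. Spare capacity at every vertex is also what makes the flow algorithms of \cite{OZ14,HRW20} local, and a gap between degrees is used in \cite{BBKS25} to keep a prescribed set of vertices matched under deletions. We turn a one-shot local procedure into a dynamic algorithm by rebuilding at several time scales, as in the expander pruning of \cite{NSW17}. Finally, we describe the pieces of a damaged tree by intervals of a fixed traversal, as in \cite{DP20}.

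\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:round} gives a rounding subroutine, and Section~\ref{sec:overview} is an informal overview. Section~\ref{sec:repair} develops the local repair procedure, from which Section~\ref{sec:dynamic} derives Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The Model.}
The input graph $G=(V,E)$ is simple, has $n$ vertices, and is initially empty. We are given an upper bound $m$ on its number of edges, with $2\le m\le n^2$.\footnote{If no bound is known, restart with a doubled value of $m$ whenever the current value is exceeded.} We allow $\Ot(n)$ time for initialization. An edge that is deleted and later reinserted counts as a new edge.

In proving Theorem~\ref{thm:main}, we may assume that $\eps\ge1/n$, because degrees are integers and $\opt<n$. We may also assume that $L\le\lceil\log_2m\rceil$. We fix
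\begin{equation}\label{eq:gamma}
\gamma:=1/\lceil20(L+1)/\eps\rceil .
\end{equation}
Thus $\gamma\le1/40$, and $1/\gamma=\Ot(1)$ is an integer.

\paragraph{Forests.}
We identify a forest $F$ with its edge set and write $\Delta(F)$ for its degree. Let $r(G)$ be the number of edges in a spanning forest of $G$. The \emph{deficiency} of a forest $F\subseteq E$ is $\df(F):=r(G)-|F|$. For an integer $t\ge0$, let
\[
\kappa(G,t):=\min\{\Delta(F): F\subseteq E\text{ is a forest with }\df(F)\le t\}.
\]
In particular, $\kappa(G,0)=\opt(G)$.

\begin{observation}\label{obs:stable}
Suppose that $G'$ is obtained from $G$ by at most $t$ updates.
\begin{enumerate}
\item If $F$ is a forest of $G$, then its surviving edges have deficiency at most $\df(F)+t$ in $G'$.
\item $\kappa(G,t)\le\opt(G')$.
\end{enumerate}
\end{observation}

\begin{proof}
An insertion raises $r(G)$ by at most one. A deletion removes at most one edge from $F$ and does not raise $r(G)$. This proves the first part. For the second part, apply the first to an optimal spanning forest of $G'$, with the updates reversed.
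\end{proof}

\paragraph{Known Results.}
We use three theorems as black boxes.

\begin{theorem}[\cite{HLT01}]\label{thm:msf}
There is a deterministic algorithm that maintains the minimum spanning forest of an initially empty $n$-vertex graph with distinct edge keys, under edge insertions and deletions, in $O(\log^4n)$ amortized time per update. After each update it reports the at most two edges that enter or leave the forest.
\end{theorem}

\begin{theorem}[\cite{SL15}]\label{thm:sl}
Let $k$ be an integer. If some convex combination of spanning trees of a graph has degree at most $k$ at every vertex, then the graph has a spanning tree of degree at most $k+1$.
\end{theorem}

\begin{theorem}[\cite{BFSW26}]\label{thm:static}
There is a deterministic algorithm that, given a connected graph $H$ with $h$ edges and a parameter $\eta\in(0,1]$, finds a spanning tree of degree at most $\lceil(1+\eta)\opt(H)\rceil+1$ in $O(h\eta^{-2}\,\mathrm{polylog}(h))$ time.
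\end{theorem}

\section{Rounding a Fractional Forest with Non-Uniform Degrees}\label{sec:round}

We will need to round a fractional forest in a contracted graph while respecting the fractional degree of each original vertex. To reduce this to Theorem~\ref{thm:static}, we split the vertices according to their fractional degrees, as in \cite{ST93}.

Let $S\subseteq E$, and let $\PP$ be a partition of the endpoints of $S$. We write $S/\PP$ for the multigraph obtained from $S$ by contracting every class of $\PP$. For $x\in\mathbb{R}^S$, we write $x(v)$ for the sum of $x_e$ over the edges $e\in S$ at $v$.

\begin{lemma}\label{lem:round}
Let $x\in(0,1]^S$ be a convex combination of spanning forests of $S/\PP$, given by its coordinates, which have a common denominator of $O(\log n)$ bits. In $\Ot(|S|)$ deterministic time, we can find a spanning forest $A\subseteq S$ of $S/\PP$ such that
\[
\deg_A(v)\le(1+\gamma)\,x(v)+6\qquad\text{for every vertex }v\in V.
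\]
\end{lemma}

\begin{proof}
We treat the components of $S/\PP$ separately, so assume that it is connected. It has no loops, because every coordinate of $x$ is positive.

Let $q:=6/\gamma+1$. Scan the edges of $S$ at each vertex $v$ and divide them into \emph{groups}, closing a group as soon as its total $x$-value exceeds $q-1$. Every group $g$ has total value $x(g)\le q$, and $v$ has at most $x(v)/(q-1)+1$ groups. We build a simple graph $H$ as follows.
\begin{itemize}
\item There is a node for every group. Each edge $uv\in S$ joins the group of $u$ and the group of $v$ that contain it.
\item For each class of $\PP$, we join all groups of the vertices in the class by a path.
\item We attach $q-\lceil x(g)\rceil$ new leaves to each group $g$.
\end{itemize}
The graph $H$ has $O(q|S|)$ edges. A spanning tree of $S/\PP$, together with all path edges and leaf edges, is a spanning tree of $H$. So $H$ has a convex combination of spanning trees with degree at most $q+2$ everywhere, and $\opt(H)\le q+3$ by Theorem~\ref{thm:sl}.

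Theorem~\ref{thm:static} with $\eta=1/(q+3)$ now finds a spanning tree of $H$ of degree at most $q+5$. This tree contains every leaf edge. Hence it has at most $\lceil x(g)\rceil+5\le x(g)+6$ edges of $S$ at each group $g$. Its edges from $S$ connect $S/\PP$, so they contain a spanning tree $A$ of $S/\PP$. Summing over the groups of $v$, we get
\[
\deg_A(v)\le x(v)+6\left(\frac{x(v)}{q-1}+1\right)=(1+\gamma)\,x(v)+6.\qedhere
\]
\end{proof}

\section{Overview: Our Dynamic Spanning Tree Algorithm}\label{sec:overview}

This section is informal, and the later proofs do not depend on it.

\paragraph{The Framework.}
Assume at first that $\opt$ always equals a known value $k$. Local repair takes a forest of degree $b\ge k$ and deficiency $\tau$, and returns a spanning forest of degree $(1+O(\gamma))b+O(1)$. We cannot apply it to its own output indefinitely, since the losses would accumulate.

Instead, we keep forests $F_0,\dots,F_L$. The forest $F_0$ is rebuilt from scratch every $\sqrt m$ updates. Each later forest $F_i$ is rebuilt by repairing $F_{i-1}$, about $\rho=m^{1/(2L)}$ times as often as $F_{i-1}$ itself is rebuilt. The forest $F_L$ is rebuilt after every update, and it is our output. It carries the losses of only $L+1$ repairs. The total deficiency that we repair in $F_0,\dots,F_{L-1}$ is $\Ot(\rho)$ per update.

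\paragraph{Dealing with a Changing Optimum.}
If $\opt$ can drop, then a tree that is optimal now may soon be overloaded at too many vertices for a local repair. We prevent this by leaving the forests incomplete on purpose. A forest that has to last for $t$ more updates may have deficiency $O(t)$, but its degree must be close to $\kappa(G,t)$. By Observation~\ref{obs:stable}, this value is a lower bound on $\opt$ during the whole lifetime of the forest. To compete with $\kappa(G,t)$, the repair procedure does not charge the $t$ most expensive edges of each minimum spanning forest to the queues.

\paragraph{Dealing with Vertices of High Degree.}
Changing the weight of a vertex takes time proportional to its degree in $G$, which may be far larger than $\sqrt m$. However, between two rebuilds of $F_0$, only $\Ot(\rho\sqrt m)$ of its edges are deleted or have an endpoint whose weight changes. The other edges of $F_0$ form pieces that are connected as cheaply as possible. A minimum spanning forest therefore needs only one edge from a vertex of high degree to each piece, and we can hide the rest.

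\section{Local Repair of a Forest Using a Degree Gap}\label{sec:repair}

Throughout this section, the graph $G$ is fixed. We store a forest $F\subseteq E$, both in adjacency lists and in a link-cut tree \cite{ST83}. Every vertex $v$ has an integer \emph{level} $\ell_v\ge0$. Define $w_0:=1/\gamma$ and $w_{j+1}:=\lceil(1+\gamma)w_j\rceil$, so that
\begin{equation}\label{eq:weights}
(1+\gamma)w_j\le w_{j+1}\le(1+2\gamma)w_j .
\end{equation}
The \emph{cost} of an edge is $\cost(uv):=w_{\ell_u}+w_{\ell_v}$. We order the edges by cost, breaking ties first in favor of the edges of $F$ and then by identifier. We call the resulting triple the \emph{key} of the edge.

\begin{definition}\label{def:faithful}
A subgraph $W$ with $F\subseteq W\subseteq G$ is \emph{faithful} if the endpoints of every edge $e$ of $G$ are connected in $W$ by edges of cost at most $\cost(e)$.
\end{definition}

We run the algorithm of Theorem~\ref{thm:msf} on a faithful \emph{working graph} $W$. The reader may take $W=G$ until Section~\ref{sec:working}. We denote this data structure by $\D$ and its forest by $T$. We also keep the edges of $T$ sorted by key, and we keep the degrees in $T$. When the level of a vertex changes, we delete and reinsert its edges in $\D$. When an edge enters or leaves $F$, we do the same for that edge. The goal of this section is the following lemma.

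\begin{lemma}\label{lem:repair}
Let $t\ge0$ and $1\le b\le n$ be integers. Suppose that $\Delta(F)\le b$ and that all levels are zero, and let $\tau:=\df(F)$. Suppose also that $W$ stays faithful, and that it changes only by gaining edges immediately before a level change. There is a deterministic procedure $\Repair(b,t)$ that replaces $F$ by a forest $F'\subseteq W$, leaves all levels at zero, and returns an integer $b'$, with the following guarantees.
\begin{enumerate}
\item\label{it:quality} $\df(F')\le4t$, $\Delta(F')\le b'$, $b\le b'\le n$, and $b'\le(1+10\gamma)\max\{b,\kappa(G,t)\}+10$.
\item\label{it:local} It makes $\Ot(\tau/b)$ level changes in total, and $\Ot(1)$ level changes at any single vertex. It makes $\Ot(\tau)$ changes to $F$.
\item\label{it:time} It takes $\Ot(1+\tau+u)$ amortized time, where $u$ is the number of updates made to $\D$ during the call.
\end{enumerate}
\end{lemma}

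If $\tau\le t$, we keep $F$ and return $b$. From now on we assume that $\tau>t$.

\subsection{The Queueing Process}

The procedure runs a sequence of \emph{trials}, each with an integer guess $k$ such that $b\le k\le n$. The forest $F$ does not change during a trial. Let $\Lambda$ be the smallest positive integer with
\begin{equation}\label{eq:Lambda}
(1+\gamma)^{\Lambda-1}>8n\Lambda/\gamma .
\end{equation}
Then $\Lambda=O(\gamma^{-1}\log n)$, and all weights up to $w_\Lambda$ have $O(\log n)$ bits. Set
\[
B:=\lceil(1+5\gamma)k\rceil+1,\qquad \theta:=16n,\qquad N:=\lceil\theta\Lambda/(\gamma k)\rceil .
\]
These parameters satisfy
\begin{equation}\label{eq:params}
B-k-1\ge5\gamma k,\qquad (1+2\gamma)^2k\le B\le4k\le\theta/4,\qquad N\le2\theta\Lambda/(\gamma k).
\end{equation}
The first of these inequalities is the degree gap.

\begin{wrapper}
\textbf{The subroutine $\Trial(k)$.} Every vertex $v$ has a queue length $z_v$. Initially $z_v=\ell_v=0$. For $s=1,\dots,N$, perform the following step.
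\begin{enumerate}
\item Let $T_s$ be the current forest $T$. Let $T_s^-$ be $T_s$ without its $t$ edges of largest key.
\item For every $v$, set $z_v\gets\max\{0,\ z_v+\deg_{T_s^-}(v)-B\}$.
\item For every $v$: if $z_v\ge\theta(\ell_v+1)$, increase $\ell_v$ by one; otherwise, if $z_v<\theta(\ell_v-\frac12)$, decrease $\ell_v$ by one.
\item If some vertex has level $\Lambda$, stop and \emph{fail}.
\end{enumerate}
The trial \emph{succeeds} if none of the $N$ steps fails. In either case, it ends by resetting the positive levels to zero.
\end{wrapper}

The number $N$ is large, so we will not execute the steps one at a time. Section~\ref{sec:implement} explains how to skip those in which no level changes.

\begin{observation}\label{obs:window}
At the start and at the end of every step, $\theta(\ell_v-\frac12)\le z_v<\theta(\ell_v+1)$. Moreover, $z_v$ moves by at least $\theta/2$ before the first change of $\ell_v$, and between any two consecutive changes (not counting the final reset).
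\end{observation}

\begin{proof}
A step changes $z_v$ by at most $\max\{n,B\}\le\theta/4$. By induction, $z_v$ lies in $[\theta\ell_v,\theta\ell_v+\theta/4)$ right after $\ell_v$ increases, and in $[\theta\ell_v+\theta/4,\theta\ell_v+\theta/2)$ right after $\ell_v$ decreases. Initially $z_v=\theta\ell_v$. In all three cases, $z_v$ is inside the stated interval and at distance at least $\theta/2$ from both of its ends.
\end{proof}

\subsection{The Queues Stay Short}

\begin{claim}\label{cl:success}
If $k\ge\kappa(G,t)$, then $\Trial(k)$ succeeds.
\end{claim}

\begin{proof}
Fix a step $s$. Since $W$ is faithful, for every $c$ the edges of cost at most $c$ have the same connected components in $W$ as in $G$. So $T_s$ is a minimum-cost spanning forest of $G$. By the correctness of the greedy algorithm, $T_s^-$ has minimum cost among the forests of $G$ with exactly $r(G)-t$ edges. One such forest has degree at most $k$, and therefore
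\begin{equation}\label{eq:oracle}
\sum_v w_{\ell_v}\deg_{T_s^-}(v)\le k\sum_v w_{\ell_v}.
\end{equation}

Define $\phi(z):=\sum_{j=0}^{z-1}w_{\lfloor j/\theta\rfloor}$ and $\Phi:=\sum_v\phi(z_v)$. Consider a vertex that has level $\ell$ and queue length $z$ at the start of the step, and degree $a$ in $T_s^-$. Let $z'$ be its new queue length.

By Observation~\ref{obs:window}, we have $z+a<\theta(\ell+2)$. So raising the queue length from $z$ to $z+a$ increases $\phi$ by at most $aw_{\ell+1}$. If $\ell\ge1$, then $z+a-B\ge\theta(\ell-1)\ge0$, so the subsequent drain decreases $\phi$ by at least $Bw_{\ell-1}$. If $\ell=0$, the drain does not increase $\phi$. In both cases, (\ref{eq:weights}) gives
\[
\phi(z')-\phi(z)\le(1+2\gamma)\,a\,w_\ell-\frac{B\,w_\ell}{1+2\gamma}+Bw_0 .
\]
We sum this over all vertices and apply (\ref{eq:oracle}). Since $B\ge(1+2\gamma)^2k$, the step increases $\Phi$ by at most $nBw_0$. By (\ref{eq:params}), we thus always have
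\[
\Phi\le NnBw_0\le8n\theta\Lambda w_0/\gamma .
\]
A vertex that reaches level $\Lambda$ has $z_v\ge\theta\Lambda$, and hence $\phi(z_v)\ge\theta w_{\Lambda-1}\ge\theta w_0(1+\gamma)^{\Lambda-1}$. By (\ref{eq:Lambda}), this exceeds the bound on $\Phi$. So no vertex reaches level $\Lambda$.
\end{proof}

\begin{claim}\label{cl:average}
If $\Trial(k)$ succeeds, then $\frac1N\sum_{s=1}^N\deg_{T_s^-}(v)\le(1+6\gamma)k+2$ for every vertex $v$.
\end{claim}

\begin{proof}
Step $s$ increases $z_v$ by at least $\deg_{T_s^-}(v)-B$. After the last step we have $\ell_v\le\Lambda-1$, and so $z_v<\theta\Lambda$. The average degree is therefore at most $B+\theta\Lambda/N\le B+\gamma k$.
\end{proof}

\subsection{Few Levels Change}

The next claim is the reason why the repair is local. It holds whether or not the trial succeeds.

\begin{claim}\label{cl:local}
$\Trial(k)$ makes $O(\Lambda\tau/(\gamma^2k))$ level changes in total, and $O(\Lambda/\gamma)$ level changes at any single vertex.
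\end{claim}

\begin{proof}
The final resets at most double both counts, so we ignore them.

Let $Y_s$ be the set of vertices whose queue is nonempty at the end of step $s$. A vertex with positive level at the start of the step has $z_v\ge\theta/2>B$, and so it belongs to $Y_s$. Hence every edge of $F$ with no endpoint in $Y_s$ has the smallest possible cost $2w_0$ when $T_s$ is chosen. The edges of $F$ with this cost precede all other edges in the key order, and they are acyclic. So they all belong to $T_s$.

At most $k|Y_s|$ edges of $F$ touch $Y_s$, and $|T_s|=r(G)=|F|+\tau$. It follows that at most $\tau+k|Y_s|$ edges of $T_s$ touch $Y_s$. Since $T_s$ is a forest, at most $|Y_s|$ of them have both endpoints in $Y_s$. Therefore
\begin{equation}\label{eq:inflow}
\sum_{v\in Y_s}\deg_{T_s^-}(v)\le\tau+(k+1)|Y_s| .
\end{equation}

In step $s$, the queue of each $v\in Y_s$ changes by exactly $\deg_{T_s^-}(v)-B$, and no other queue grows. By (\ref{eq:inflow}) and the degree gap in (\ref{eq:params}), the sum $\sum_vz_v$ increases by at most $\tau-5\gamma k|Y_s|$. This sum starts at zero and is never negative, so
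\[
\sum_s|Y_s|\le\frac{N\tau}{5\gamma k}.
\]
We now apply (\ref{eq:inflow}) again. The total upward movement of all queues over all steps is at most
\[
\sum_s\bigl(\tau+(k+1)|Y_s|\bigr)\le N\tau+\frac{2N\tau}{5\gamma}\le\frac{N\tau}{2\gamma}.
\]
The total downward movement is no larger. By Observation~\ref{obs:window}, each level change accounts for at least $\theta/2$ of this movement. So the number of level changes is at most $2N\tau/(\gamma\theta)\le4\Lambda\tau/(\gamma^2k)$.

Finally, a single queue moves down by at most $NB$ in total, and it ends below $\theta(\Lambda+1)$. Its total movement is thus at most $2NB+\theta(\Lambda+1)=O(\theta\Lambda/\gamma)$, which allows $O(\Lambda/\gamma)$ level changes.
\end{proof}

\subsection{Implementing a Trial}\label{sec:implement}

For a successful trial, let $K$ be the set of edges of $F$ whose endpoints both had level zero throughout the trial. As we saw in the proof of Claim~\ref{cl:local}, $K\subseteq T_s$ for every $s$. That claim and the bound $\Delta(F)\le k$ give
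\begin{equation}\label{eq:released}
|F\setminus K|=\Ot(\tau).
\end{equation}
Let $S:=\bigcup_sT_s\setminus K$. For $e\in S$, let $x_e$ be the fraction of the steps $s$ with $e\in T_s$.

\begin{claim}\label{cl:implement}
A trial that makes $u$ updates to $\D$ can be executed in $\Ot(\tau+u)$ amortized time. If it succeeds, then $|S|=\Ot(\tau+u)$, and we can list $F\setminus K$, $S$ and $x$ within the same time bound.
\end{claim}

\begin{proof}
At the start, $T$ consists of $F$ followed in key order by $\tau$ other edges. We mark the last $t<\tau$ edges, and we count the marked edges at each vertex. This gives access to the degrees in $T^-$, the unmarked part of $T$. Each update to $\D$ changes $T$ and $T^-$ by $O(1)$ edges.

The data structure $\D$ is updated only when some level changes. As long as the degree $a$ of $v$ in $T^-$ stays fixed, a queue length $z$ becomes $\max\{0,z+j(a-B)\}$ after $j$ steps. So we store $z_v$ with a time stamp. From it we compute, in $O(1)$ arithmetic operations, the step at which $\ell_v$ would next change, if there is one. We keep these steps in a priority queue and jump directly to the earliest, or to step $N$ if that comes first. We refresh the record of $v$ whenever its level or its degree in $T^-$ changes.

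A vertex with $z_v=0$ and degree at most $B$ needs no record. Hence only the endpoints of $T\setminus F$ need records at the start. By Claim~\ref{cl:local}, there are $\Ot(\tau+u)$ operations on records in total.

Each edge of $S$ lies in $F\setminus K$, lies in $T_1\setminus F$, or enters $T$ during an update to $\D$. With (\ref{eq:released}), this bounds $|S|$. We list $F\setminus K$ from the vertices whose level changed. We obtain the integers $Nx_e$ by recording the steps at which edges enter and leave $T$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:repair}}

\begin{wrapper}
\textbf{The procedure $\Repair(b,t)$, when $\tau>t$.}
\begin{enumerate}
\item Set $k\gets b$. While $\Trial(k)$ fails, set $k\gets\min\{n,\lceil(1+\gamma)k\rceil\}$.
\item Take $K$, $S$ and $x$ from the successful trial, and set $F\gets K$. Let $\PP$ be the partition of the endpoints of $S$ according to the components of $K$.
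\item Apply Lemma~\ref{lem:round} to $S$, $\PP$ and $x$, and add the resulting set $A$ to $F$.
\item Set $b'\gets\min\{n,\lceil(1+8\gamma)k\rceil+9\}$. While some vertex has degree larger than $b'$ in $F$, remove from $F$ one of its edges that belongs to $A$. Return $b'$.
\end{enumerate}
\end{wrapper}

\noindent\textbf{Part (\ref{it:quality}).}
By Claim~\ref{cl:success}, a failed guess is at most $\kappa(G,t)-1<n$. The next guess is then larger, and it is at most $(1+\gamma)\kappa(G,t)$. So there are $O(\gamma^{-1}\log n)$ trials, and the final guess satisfies
\[
b\le k\le(1+\gamma)\max\{b,\kappa(G,t)\}.
\]
Since $(1+8\gamma)(1+\gamma)\le1+10\gamma$, the claimed bounds on $b'$ follow.

Every $T_s$ is a spanning forest of $G$ that contains $K$. Hence every $T_s\setminus K$ is a spanning forest of $S/\PP$. As $x$ is the average of these forests, Lemma~\ref{lem:round} applies. The set $K\cup A$ is acyclic and has as many edges as $T_s$, so it is a spanning forest of $G$. It is contained in $W$.

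Let $y_v$ be the average degree of $v$ in $T_s\setminus T_s^-$ over all steps, so that $\sum_vy_v=2t$. The average degree of $v$ in $T_s$ equals $\deg_K(v)+x(v)$. Lemma~\ref{lem:round} and Claim~\ref{cl:average} now give
\[
\deg_{K\cup A}(v)\le(1+\gamma)\bigl((1+6\gamma)k+2+y_v\bigr)+6\le(1+8\gamma)k+9+2y_v .
\]
Since $\deg_K(v)\le b\le b'$, a vertex of degree larger than $b'$ always has an edge of $A$ to remove. The last step removes at most $2y_v$ edges on account of $v$, and hence at most $4t$ edges in total. Thus $\df(F')\le4t$ and $\Delta(F')\le b'$.

\medskip
\noindent\textbf{Part (\ref{it:local}).}
There are $\Ot(1)$ trials, and each has $k\ge b$. So the bounds on level changes follow from Claim~\ref{cl:local}. The bound on changes to $F$ follows from (\ref{eq:released}), because $|A|=\tau+|F\setminus K|$, where $F$ denotes the input forest.

\medskip
\noindent\textbf{Part (\ref{it:time}).}
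Claim~\ref{cl:implement} bounds the time for the trials and the size of $S$. We compute $\PP$ with one query to the link-cut tree per endpoint of $S$. The rounding takes $\Ot(|S|)$ time. The last step needs to examine only the endpoints of $A$. \qed

\section{Our Dynamic Spanning Tree Algorithm}\label{sec:dynamic}

We now prove Theorem~\ref{thm:main}. The algorithm has a parameter $P$, which will be either $\sqrt m$ or $m$. For $0\le i\le L$, define
\[
\rho:=P^{1/L},\qquad p_i:=\lceil P^{1-i/L}\rceil,\qquad t_i:=p_i-1 .
\]
Then $p_L=1$ and $t_L=0$. Also, $p_i\le p_{i-1}\le2\rho p_i$ for $i\ge1$.

\subsection{The Framework}

We keep $L+1$ \textbf{layers}. Layer $i$ has a forest $F_i$, a bound $b_i$, and an \emph{age}, which is the number of updates since the layer was last rebuilt. Initially all forests are empty, all bounds are $1$, and all ages are $0$. Between two rebuilds, $F_i$ changes only by losing the edges that are deleted from $G$. By convention, $F_{-1}=\emptyset$ and $b_{-1}=1$.

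We store only one forest $F$ explicitly. Between updates it equals $F_L$, and it is our output. For each layer $i$, we keep a log of the changes that turned $F_{i-1}$ into $F_i$ at its last rebuild. To \emph{undo} the layer, we remove the surviving edges that it added, and then restore the surviving edges that it removed. This turns the current $F_i$ into the current $F_{i-1}$.

\begin{wrapper}
\textbf{Handling an update.}
\begin{enumerate}
\item Apply the update to $G$ and to the working graph $W$. If it deletes an edge of $F$, remove that edge from $F$. Increase all ages by one.
\item Let $j$ be the smallest index such that layer $j$ has age $p_j$. It exists because $p_L=1$. We say that the update \emph{triggers} layer $j$.
\item Undo the layers $L,L-1,\dots,j$, so that $F=F_{j-1}$.
\item For $i=j,\dots,L$, \emph{rebuild} layer $i$: set $b_i\gets\Repair(b_{i-1},t_i)$, let $F_i$ be the resulting forest, and reset the age of the layer to zero.
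\end{enumerate}
\end{wrapper}

Each log is undone at most once, so we charge this work to the call that produced the log.

\begin{claim}\label{cl:degree}
After every update, $F_L$ is a spanning forest of degree at most $(1+\eps)\opt+20(L+1)$.
\end{claim}

\begin{proof}
Layer $L$ has just been rebuilt with $t_L=0$, so $F_L$ is spanning by Lemma~\ref{lem:repair}(\ref{it:quality}). If $G$ has no edges, there is nothing more to prove. So assume that $\opt=\opt(G)\ge1$.

Every layer $i$ has age at most $t_i$. If it has never been rebuilt, then $b_i=1$. Otherwise, let $G_i$ be the graph at its last rebuild. By Observation~\ref{obs:stable}, we have $\kappa(G_i,t_i)\le\opt$. The bound $b_{i-1}$ has not changed since then, because a rebuild of layer $i-1$ is always followed by a rebuild of layer $i$. In both cases,
\[
b_i\le(1+10\gamma)\max\{b_{i-1},\opt\}+10 .
\]
By induction, $b_i\le(1+10\gamma)^{i+1}\bigl(\opt+10(i+1)\bigr)$. By (\ref{eq:gamma}), we have $(1+10\gamma)^{L+1}\le e^{\eps/2}\le1+\eps\le2$. The claim follows, as $\Delta(F_L)\le b_L$.
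\end{proof}

We call a rebuild of layer $0$ \emph{global}, and every other rebuild \emph{local}. The \emph{size} of a rebuild is the deficiency $\tau$ of the forest on which it calls $\Repair$. A \textbf{phase} starts at initialization or right after a global rebuild, and it lasts until the next global rebuild. It contains at most $p_0$ updates.

\begin{claim}\label{cl:size}
The local rebuilds during the first $U$ updates have total size $\Ot(\rho U)$. The local rebuilds within any one phase have total size $\Ot(\rho p_0)$.
\end{claim}

\begin{proof}
When layer $i\ge1$ is rebuilt, layer $i-1$ has age at most $t_{i-1}$. By Lemma~\ref{lem:repair}(\ref{it:quality}) and Observation~\ref{obs:stable}, the rebuild has size at most $4t_{i-1}+t_{i-1}\le10\rho p_i$.

Consider $U$ consecutive updates, starting when all ages are zero. They trigger layer $j$ at most $U/p_j$ times. Layer $i$ is rebuilt only when some layer $j\le i$ is triggered, which happens at most $(L+1)U/p_i$ times. So the total size of the local rebuilds is $O(L^2\rho U)$.

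This proves the first statement. For the second, take $U\le p_0$, and add the $L$ local rebuilds at the start of the phase, each of size at most $5p_0$.
\end{proof}

\begin{claim}\label{cl:global}
With $W=G$, a global rebuild takes $\Ot(m)$ amortized time.
\end{claim}

\begin{proof}
Its size is $r(G)\le m$. By Lemma~\ref{lem:repair}(\ref{it:local}), every vertex changes level $\Ot(1)$ times, and there are $\Ot(m)$ changes to $F$. So there are $\Ot(m)$ updates to $\D$, and Lemma~\ref{lem:repair}(\ref{it:time}) applies.
\end{proof}

\subsection{Maintaining a Working Graph of Small Degree}\label{sec:working}

In this subsection, $P=\sqrt m$. We set $W=G$ for the duration of each global rebuild, and we use a sparser working graph within each phase.

\begin{lemma}\label{lem:working}
Within a phase, we can maintain a faithful working graph $W$ of maximum degree $b_0+\Ot(\rho\sqrt m)$ that meets the requirements of Lemma~\ref{lem:repair}. Counting the updates to $\D$ that add or remove edges of $W$, this takes $\Ot(m)$ time at the start of the phase, $\Ot(\sqrt m)$ time per update of $G$, and $\Ot(\tau\sqrt m)$ time per local rebuild of size $\tau$.
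\end{lemma}

\paragraph{Hubs and Spokes.}
Let $G^0$ be the graph at the start of the phase. We call the forest $F_0$ at that moment the \emph{base forest}. A \emph{hub} is a vertex of degree more than $\sqrt m$ in $G^0$, so there are at most $2\sqrt m$ hubs. A \emph{spoke} is an edge of $G^0$ that has exactly one hub endpoint and is not in the base forest. Every current edge that is not a spoke belongs to $W$. This includes all edges inserted during the phase.

\paragraph{Intervals.}
Root the trees of the base forest, ignoring the isolated vertices of $G^0$. Number their vertices in preorder, one tree after another. The \emph{position} of a spoke is the number of its non-hub endpoint. Every hub keeps its surviving spokes in a search tree ordered by position.

We maintain a growing set of numbers called \emph{markers}. Each marker starts an \emph{interval}, which extends up to, but not including, the next marker. Initially, the markers are the numbers of the roots. To \emph{cut} a base edge whose lower subtree has the numbers $a,\dots,a'$, we add the markers $a$ and $a'+1$. Cutting an edge does not remove it from $W$ or from $F$. We cut a base edge when it is deleted from $G$, or just before one of its endpoints first gets a positive level in the phase.

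\begin{invariant}\label{inv:spoke}
For every hub $h$ and every interval that contains the position of a surviving spoke of $h$, the first such spoke belongs to $W$.
\end{invariant}

At the start of the phase, the spokes in $W$ are exactly those required by the invariant. When we add a marker $a$, we add to $W$, for every hub, its first surviving spoke at position at least $a$. When a spoke is deleted from $G$, we add to $W$ the next surviving spoke of the same hub. In both cases we do nothing if that spoke does not exist or is already in $W$. These rules maintain Invariant~\ref{inv:spoke}. Within a phase, an edge leaves $W$ only when it is deleted from $G$.

\begin{claim}\label{cl:faithful}
The graph $W$ is faithful at all times.
\end{claim}

\begin{proof}
The surviving base edges are in $W$, and $\Repair$ adds only edges of $W$ to $F$. So all the forests $F_i$ are contained in $W$.

Let $hv$ be an edge of $G$ that is not in $W$. It is a spoke, say with hub $h$. By Invariant~\ref{inv:spoke}, $W$ contains a spoke $hv'$ such that $v'\ne v$ lies in the same interval as $v$. Then $v$ and $v'$ lie in the same base tree. The base path between them has no cut edge. Indeed, the subtree below such an edge would contain exactly one of $v$ and $v'$, and so a marker would separate them.

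Hence all edges of this path are in $W$, and all of its vertices have level zero. In particular, $\cost(hv')=\cost(hv)$, and every edge of the path has the smallest possible cost. The edge $hv'$ and the path connect $h$ to $v$ as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:working}]
Faithfulness is Claim~\ref{cl:faithful}. During a call to $\Repair$, the graph $W$ changes only by gaining edges just before a level change.

We first count the cuts. A local rebuild of size $\tau$ calls $\Repair$ with a bound $b\ge b_0$. By Lemma~\ref{lem:repair}(\ref{it:local}), it gives a positive level to $\Ot(\tau/b_0)$ vertices. Each of them has at most $b_0$ base edges, so the rebuild makes $\Ot(\tau)$ cuts. An update of $G$ makes at most one cut. Each cut takes $O(\sqrt m)$ searches and insertions into $\D$. The initial construction takes $\Ot(m)$ time. This gives the time bounds. By Claim~\ref{cl:size}, there are $\Ot(\rho\sqrt m)$ cuts in a phase.

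It remains to bound the degrees. A vertex that is not a hub has degree at most $\sqrt m+p_0$. Apart from spokes, a hub has at most $b_0$ base edges, at most $2\sqrt m$ edges to other hubs, and at most $p_0$ inserted edges. Initially, it has at most one spoke in $W$ for each base tree in its component of $G^0$. The base forest has deficiency at most $4t_0$, so there are at most $4t_0+1$ such trees. Afterwards, the hub gains at most two spokes per cut and one per deletion. In total, its degree is $b_0+\Ot(\rho\sqrt m)$.
\end{proof}

\subsection{Wrapping Up: Proof of Theorem~\ref{thm:main}}

Claim~\ref{cl:degree} gives the degree guarantee for both choices of $P$, so only the running times remain.

\paragraph{General Graphs.}
Take $P=\sqrt m$, so that $\rho=m^{1/(2L)}$, and use the working graph of Lemma~\ref{lem:working}. By Claim~\ref{cl:global}, a global rebuild takes $\Ot(m)$ time. So does switching to $W=G$ and back. This happens once every $p_0\ge\sqrt m$ updates.

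Consider a local rebuild of size $\tau$. It makes $\Ot(\tau/b_0)$ level changes, and each of them changes the keys of at most $b_0+\Ot(\rho\sqrt m)$ edges of $W$. By Lemmas~\ref{lem:repair} and~\ref{lem:working}, the rebuild takes $\Ot(1+\tau\rho\sqrt m)$ time. Each update causes at most $L$ local rebuilds. By Claim~\ref{cl:size}, the amortized update time is therefore
\[
\Ot\left(\frac{m}{\sqrt m}+\sqrt m+\rho\cdot\rho\sqrt m\right)=\Ot\bigl(m^{1/2+1/L}\bigr).
\]

\paragraph{Graphs of Maximum Degree $d$.}
Take $P=m$, so that $\rho=m^{1/L}$, and keep $W=G$ throughout. The global rebuilds cost $\Ot(1)$ per update. By Lemma~\ref{lem:repair}, a local rebuild of size $\tau$ takes $\Ot(1+\tau d)$ time and changes $\Ot(\tau)$ edges of $F$. By Claim~\ref{cl:size}, the amortized update time is $\Ot(d\cdot m^{1/L})$, and the amortized number of changes to $F$ is $\Ot(m^{1/L})$. \qed

\section{Open Problems}

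\paragraph{Beating $\sqrt m$.}
For the ratio $1+\eps$, Proposition~\ref{prop:matching} shows that a smaller exponent would require progress on dynamic matching. We know of no such reduction for large constant ratios. Can a spanning forest of degree $O(\opt)$, or even $\opt\cdot\mathrm{polylog}(n)$, be maintained in $O(m^{1/2-c})$ update time?

\paragraph{A Smaller Additive Term.}
We round once in every layer, and so we lose an additive $O(L)$. Is an absolute additive constant possible with $\Ot(\sqrt m)$ update time?

\paragraph{Worst-Case Bounds.}
Our rebuilds are amortized. It is natural to run them in the background, but one must then move from the old forest to the new one gradually, keeping it spanning and of low degree throughout.

\paragraph{Costs and Terminals.}
Claim~\ref{cl:local} uses the fact that an old edge with two endpoints of level zero is never worth replacing. This fails when edges have their own costs. It would be interesting to extend local repair to minimum-cost bounded-degree spanning trees, and to low-degree Steiner trees.

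\appendix

\section{A Reduction from Dynamic Approximate Matching}

\begin{proposition}\label{prop:matching}
Let $0<c\le1/2$ and $0<\eps<1$ be constants. Suppose that a spanning forest of degree $(1+\eps)\opt+O(1)$ can be maintained explicitly in $O(m^{1/2-c})$ amortized update time. Consider a fully dynamic bipartite graph with $n$ vertices on each side and maximum matching size $\mu$. Then we can maintain a matching of size at least $\mu-O(\eps n)$ over $U$ updates in total time $\mathrm{poly}(n)+O(Un^{1-2c})$. The constant in $O(\eps n)$ is absolute.
\end{proposition}

\begin{proof}
We may assume that $\eps n\ge1$. Let $a$ be the additive constant in the degree guarantee. Choose a constant integer $k$ with $(1+\eps)(k+2)+a\le(1+2\eps)k$.

For each multiple $g$ of $\lceil\eps n\rceil$ with $0\le g<n$, we maintain a spanning tree of the following connected graph $H_g$. Its \emph{servers} are the right vertices and $n-g$ dummy vertices, all joined in a path. Each left vertex $u$ is represented by $k$ \emph{clients}, which are adjacent to the neighbors of $u$ and to all dummies. The graph $H_g$ has $O(n^2)$ edges, and an update of the input causes $k$ updates of $H_g$.

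Consider the largest guess $g\le\mu$. Assign $g$ left vertices to distinct neighbors, and assign the others to distinct dummies. Attaching each client to the server of its left vertex shows that $\opt(H_g)\le k+2$. So the maintained tree has degree at most $(1+2\eps)k$.

Pick one tree edge at each client. At most $(1+2\eps)k(n-g)$ of these edges end at dummies, so at least $k(g-2\eps n)$ of them correspond to input edges. The latter form a bipartite multigraph on the input vertices with maximum degree at most $(1+2\eps)k$. By K\H{o}nig's edge-coloring theorem, this multigraph contains a matching of size at least
\[
\frac{g-2\eps n}{1+2\eps}\ge\mu-O(\eps n).
\]

The $O(1)$ trees have $O(n)$ edges in total. Once every $\lceil\eps n\rceil$ updates, we collect the corresponding input edges and compute a $(1-\eps)$-approximate maximum matching among them in $O(n)$ time \cite{HK73}. In between, we only remove deleted edges from the matching, which loses another $O(\eps n)$ relative to $\mu$.
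\end{proof}

\end{document}
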